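\documentclass[12pt]{article}

\usepackage{latexsym}
\usepackage{amsmath,amssymb}

\def\E{\mathbf{E}}
\def\Pr{\mbox{{\bf Pr}}}
\newcommand{\brac}[1]{\left(#1\right)}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\proofstart}{{\noindent \bf Proof. }}
\newcommand{\proofend}{\hspace*{\fill}\mbox{$\Box$}\medskip}

\begin{document}

\title{A Short Proof of the Spectral Bound for\\ Coalescing Random Walks and Voting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Place a particle on each of the $n$ vertices of a connected graph, let the
particles make lazy random walks, and merge those which meet. Cooper,
Els\"asser, Ono and Radzik bounded the expected time $C(n)$ until one particle
is left by $O((\log^4 n+n/\nu)/(1-\lambda_2))$. Here $\lambda_2$ is the second
eigenvalue of the walk, and $\nu$ is the mean square degree divided by the
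square of the mean degree.

We give a short, self-contained proof of the stronger bound
\[
C(n)=O\brac{\frac{1}{1-\lambda_2}\brac{\log^2 n+\frac{n}{\nu}}}.
\]
The proof iterates a single coupling, in which the particles are captured by
$k$ auxiliary stationary walks. It needs no estimate of a mixing time or of an
expected hitting time. The same bound holds for the expected time to consensus
in the voter model.
\end{abstract}

\section{Introduction}

A {\em coalescing random walk} is a system of particles on a graph. At each
step the particles move independently, each as a random walk, and those which
arrive at a common vertex are replaced by one particle.

Throughout, $G=(V,E)$ is a connected simple graph with $n\ge2$ vertices, $m$
edges, degrees $d(v)$ and maximum degree $\Delta$. Start with every vertex
occupied, and let $C_n$ be the first step at which only one particle is left.
The {\em coalescence time} is $C(n)=\E(C_n)$.

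In the {\em voter model} the vertices start with $n$ different opinions. In
each round every vertex independently takes one random walk step, and copies
the opinion held at its destination. The number of rounds until all vertices
agree has the same distribution as $C_n$ (see Section~\ref{multi}). Its
expectation, the {\em voting time}, is therefore also $C(n)$.

\subsection*{Previous work on the coalescence time}

Let $H_{\max}$ be the largest expected hitting time of one vertex from another.
For continuous-time walks, Aldous~\cite{Aldous} showed that two particles meet
in expected time $O(H_{\max})$, and Oliveira~\cite{Oliveira} showed that
$C(n)=O(H_{\max})$. Oliveira and Peres~\cite{OP} extended the latter bound to
lazy discrete-time walks. Since $H_{\max}=\Omega(n)$, these results do not
detect the faster coalescence which very uneven degrees can cause.

Cooper, Els\"asser, Ono and Radzik~\cite[Theorem~1]{CEOR} measured the
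unevenness of the degrees by $\nu=n\sum_{v}d(v)^2/(2m)^2$, and proved for the
lazy walk that
\begin{equation}\label{old}
C(n)=O\brac{\frac{1}{1-\lambda_2}\brac{\log^4 n+\frac{n}{\nu}}},
\end{equation}
where $\lambda_2$ is the second eigenvalue of the transition matrix. They view
$k$ walks as one walk on a product graph, and contract the states in which two
of the walks coincide. They then bound the degree of the contracted vertex by
inclusion--exclusion, the mixing time of the contracted graph by an eigenvalue
comparison, and the hitting time of the contracted vertex through return
probabilities. The coalescence is analysed in two phases, separated by a
threshold which depends on the degree sequence.

A second proof of~\eqref{old} is due to Kanade, Mallmann-Trenn and
Sauerwald~\cite{KMS}. They show that
$C(n)=O(t_{\rm meet}+\sqrt{t_{\rm meet}\,t_{\rm mix}}\,\log n)$, where
$t_{\rm meet}$ is the worst-case expected meeting time of two walks and
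$t_{\rm mix}$ is the mixing time. Their argument rests on a comparison with a
process containing immortal particles, and on a classification of
trajectories. Together with the meeting time bound of~\cite[Theorem~2]{CEOR},
it gives~\eqref{old}, even with $\log^3 n$ in place of $\log^4 n$.

\subsection*{General bound for connected graphs}

We consider the lazy walk, which stays put with probability $1/2$ and otherwise
moves to a uniformly chosen neighbour. If $G$ is not bipartite, we also allow
the simple walk, which always moves. Let
$1=\lambda_1>\lambda_2\ge\dots\ge\lambda_n>-1$ be the eigenvalues of the walk in
use, and put $\lambda=\max(\lambda_2,|\lambda_n|)$. The lazy walk has no negative
eigenvalues, so in that case $\lambda=\lambda_2$.

\begin{theorem}\label{main}
For every connected graph $G$, the coalescence time and the voting time satisfy
\begin{equation}\label{fine}
C(n)=O\brac{\frac{1}{1-\lambda}\cdot\frac{n}{\nu}\brac{1+\frac{\Delta\log n}{m}}},
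\end{equation}
and consequently
\begin{equation}\label{new}
C(n)=O\brac{\frac{1}{1-\lambda}\brac{\log^2 n+\frac{n}{\nu}}}.
\end{equation}
The implied constants are absolute.
\end{theorem}

The bound~\eqref{new} contains~\eqref{old}, and~\eqref{fine} shows that the
logarithmic term can be dropped whenever $\Delta=O(m/\log n)$. For the lazy
walk, \eqref{fine} gives $O(n)$ on a regular expander and $O(\log n)$ on a star,
and both are of the right order (see~\cite[Table~1]{KMS}). Since
$n/\nu\le(2m/\Delta)^2$, it also implies the bound
$C(n)=O((m\log n/\Delta)^2/(1-\lambda_2))$, which is given in~\cite{CEOR} for
graphs with a vertex of very large degree.

\subsection*{Structure of the paper}

Theorem~\ref{main} is proved by repeating one reduction. Let $\pi_v=d(v)/2m$ be
the stationary distribution, and let $A_k$ be the set of values taken by $k$
independent samples from $\pi$. For $B\subseteq V$, let $p(B,t)$ be the
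probability that more than one particle is left after $t$ steps, when the
initially occupied set is $B$. If $B$ is random, this probability includes the
choice of $B$. Finally, put
\[
\tau_k=\frac{2}{1-\lambda}\cdot\frac{n}{\nu}\brac{\frac1k+\frac{\Delta}{2m}}.
\]

\begin{theorem}\label{capture}
Let $B$ be a random subset of $V$ such that $\Pr(v\in B)\le L\pi_v$ for every
$v\in V$. Then for all integers $k,\ell\ge1$ and $t\ge0$,
\[
p(B,\ell+t)\le p(A_k,t)+L\,e^{-\ell/\tau_k}.
\]
\end{theorem}

The set $V$ satisfies the hypothesis with $L=2m$, and the set $A_k$ satisfies it
with $L=k$. We can therefore apply the theorem again and again, taking $k$ close
to $\sqrt L$ each time, until we reach the single vertex $A_1$.

The plan of letting a shrinking group of protected walks absorb all the others,
in stages of fixed length, is Oliveira's~\cite{Oliveira}. Protected walks are
also the immortal particles of~\cite{KMS}, and the use of a product chain
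follows~\cite{CEOR}. Two changes make the present proof short. First, the
protected walks are not chosen from among the particles. They are auxiliary
walks, drawn afresh at each stage in exact stationarity, so we never wait for
anything to mix. Second, we only ask whether one given walk meets one of $k$
others. The stationary probability of this event has an exact formula, so no
inclusion--exclusion is needed.

Section~\ref{props} proves a standard estimate for a single Markov chain, and
Section~\ref{multi} applies it to several walks. Theorem~\ref{capture} is proved
in Section~\ref{coupling} and Theorem~\ref{main} in Section~\ref{final}. None of
the cited results is used in the proofs.

\section{Random walk preliminaries}\label{props}

Let $P$ be the transition matrix of the walk on $G$. It is reversible with
respect to $\pi$. A walk is {\em stationary} if its starting point has the
stationary distribution. As $\max_v\pi_v=\Delta/2m$, we have
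\begin{equation}\label{moments}
\brac{\frac{\Delta}{2m}}^2\;\le\;\sum_{v\in V}\pi_v^2\;=\;\frac{\nu}{n}\;\le\;\frac{\Delta}{2m}.
\end{equation}

The next lemma is classical. Estimates of this kind go back at least to Ajtai,
Koml\'os and Szemer\'edi~\cite{AKS}; see also~\cite[Chapter~3]{AF}.

\begin{lemma}\label{avoid}
Let $Z$ be a stationary reversible Markov chain on a finite set, with transition
matrix $Q$ and stationary distribution $\mu$. Suppose that all eigenvalues of
$Q$, apart from a simple eigenvalue $1$, lie in $[-\lambda,\lambda]$. Then for
every set $S$ of states,
\[
\Pr(Z(s)\notin S\mbox{ for }s=1,\dots,\ell)\le e^{-(1-\lambda)\mu(S)\ell/2}.
\]
\end{lemma}

\proofstart
We work in $L^2(\mu)$. Suppose that $f$ vanishes on $S$, and let
$a=\langle f,\one\rangle$. By Cauchy--Schwarz, $a^2\le(1-\mu(S))\|f\|^2$.
Splitting $f$ into $a\one$ and a part orthogonal to $\one$, we get
\[
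\|Qf\|^2\le a^2+\lambda^2(\|f\|^2-a^2)
\le\brac{1-(1-\lambda^2)\mu(S)}\|f\|^2
\le e^{-(1-\lambda)\mu(S)}\|f\|^2 .
\]
So if $D$ is multiplication by the indicator of the complement of $S$, then
$\|QD\|\le e^{-(1-\lambda)\mu(S)/2}$. The probability in the lemma is
$\langle\one,(QD)^\ell\one\rangle\le\|QD\|^\ell$.
\proofend

\section{Multiple random walks}\label{multi}

We use the usual description of coalescing walks by random maps. A {\em step
map} is a random function $F:V\to V$ whose values $F(v)$ are independent, with
distributions $P(v,\cdot)$. Take independent step maps $F_1,F_2,\ldots$, and at
step $s$ move a particle at $v$ to $F_s(v)$. Particles at different vertices
then move independently, and particles at the same vertex stay together. Thus,
for $B$ independent of the maps,
\[
p(B,t)=\Pr\brac{|F_t\circ\dots\circ F_1(B)|>1}.
\]
In the voter model, let $v$ copy $F_s(v)$ in round $s$. After $t$ rounds, $v$
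holds the initial opinion of $F_1\circ\dots\circ F_t(v)$. Reversing the order of
the maps does not change their joint distribution, so the time to consensus is
distributed as $C_n$.

About independent walks we need only the following fact.

\begin{lemma}\label{meet}
Let $Y,X_1,\dots,X_k$ be independent stationary walks on $G$, and let
$A(s)=\{X_1(s),\dots,X_k(s)\}$. Then
\[
\Pr(Y(s)\notin A(s)\mbox{ for }s=1,\dots,\ell)\le e^{-\ell/\tau_k}.
\]
\end{lemma}

\proofstart
The chain $Z=(Y,X_1,\dots,X_k)$ is stationary and reversible, with
$\mu=\pi^{\otimes(k+1)}$. Its transition matrix is $P^{\otimes(k+1)}$, whose
eigenvalues are the products $\lambda_{i_0}\cdots\lambda_{i_k}$. All of these
except $\lambda_1^{k+1}$ lie in $[-\lambda,\lambda]$. Let $S$ be the set of
states $(y,x_1,\dots,x_k)$ with $y\in\{x_1,\dots,x_k\}$. Using
$(1-\pi_v)^k\le e^{-k\pi_v}\le1/(1+k\pi_v)$, we find
\[
\mu(S)=\sum_{v}\pi_v\brac{1-(1-\pi_v)^k}
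\ge\sum_v\frac{\pi_v^2}{1/k+\pi_v}
\ge\frac{\nu/n}{1/k+\Delta/(2m)}=\frac{2}{(1-\lambda)\tau_k}.
\]
Now apply Lemma~\ref{avoid}.
\proofend

\section{Capture by stationary walks: Proof of Theorem~\ref{capture}}\label{coupling}

Take stationary walks $X_1,\dots,X_k$ and step maps $R_1,R_2,\ldots$, all
independent of each other and of $B$. Let $A(s)=\{X_1(s),\dots,X_k(s)\}$. We
make a particle follow one of the walks $X_j$ whenever there is one at its
vertex. That is, for $1\le s\le\ell$ we put
\[
F_s(v)=\begin{cases}
X_j(s) & \mbox{if $j$ is the least index with $X_j(s-1)=v$,}\\
R_s(v) & \mbox{if $v\notin A(s-1)$,}
\end{cases}
\]
and for $s>\ell$ we put $F_s=R_s$. Condition on $B$, and on the walks and maps
up to time $s-1$. Different vertices $v$ take their values $F_s(v)$ from
different, independent steps, each with distribution $P(v,\cdot)$. Hence
$F_1,F_2,\ldots$ are independent step maps, independent of $B$, and we may use
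them to move the particles.

For $s\le\ell$ we have $F_s(A(s-1))\subseteq A(s)$, so a particle which enters
the moving set $A(s)$ stays in it up to time $\ell$. Until it enters, a particle
started at $v$ follows the path $Y_v(s)=R_s\circ\dots\circ R_1(v)$. It can
therefore be outside $A(\ell)$ at time $\ell$ only on the event
\[
{\cal E}_v=\{Y_v(s)\notin A(s)\mbox{ for }s=1,\dots,\ell\}.
\]
This event is independent of $B$, and $Y_v$ is a random walk from $v$ which is
independent of $X_1,\dots,X_k$. So the probability that some particle is outside
$A(\ell)$ at time $\ell$ is at most
\[
\sum_v\Pr(v\in B)\,\Pr({\cal E}_v)\le L\sum_v\pi_v\,\Pr({\cal E}_v)\le L\,e^{-\ell/\tau_k},
\]
by Lemma~\ref{meet}.

If all particles are in $A(\ell)$ at time $\ell$, and more than one is left at
time $\ell+t$, then $|R_{\ell+t}\circ\dots\circ R_{\ell+1}(A(\ell))|>1$. This
last event has probability $p(A_k,t)$, because $A(\ell)$ is distributed as $A_k$
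and is independent of the maps $R_s$. Adding the two probabilities proves the
theorem.
\proofend

\section{Coalescence time: Proof of Theorem~\ref{main}}\label{final}

Let $k_i=2^{2^i-1}$ for $i\ge0$, and let $r\ge1$ be the least index with
$k_r\ge2m$. Put $B_r=V$, and $B_i=A_{k_i}$ for $0\le i<r$. Then
$\Pr(v\in B_i)\le k_i\pi_v$ for all $i\le r$. This holds for $i=r$ because
$\pi_v\ge1/(2m)$, and for $i<r$ by the union bound.

Let $\ell_i=\lceil2^{i+2}\tau_{k_i}\rceil$ and $T=\ell_0+\dots+\ell_{r-1}$. For
$i=r-1,\dots,0$, apply Theorem~\ref{capture} with $B=B_{i+1}$, $L=k_{i+1}$,
$k=k_i$ and $\ell=\ell_i$. Since $B_0$ is a single vertex, $p(B_0,0)=0$, and we
obtain
\[
p(V,T)\le\sum_{i=0}^{r-1}k_{i+1}\,e^{-2^{i+2}}\le\sum_{i\ge0}2^{-2^{i+1}}
\le\sum_{i\ge0}4^{-(i+1)}=\frac13 .
\]
So each successive block of $T$ step maps sends all of $V$ to one vertex with
probability at least $2/3$, independently of the other blocks. Hence
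$C(n)\le3T/2$.

It remains to bound $T$. By~\eqref{moments} we have $\tau_k\ge1$, so
$\ell_i\le2^{i+3}\tau_{k_i}$. Also $\sum_i2^i/k_i\le\sum_{j\ge1}j\,2^{1-j}=4$,
and $k_{r-1}<2m$ gives $\sum_{i<r}2^i<2^r<2\log_2(4m)$. Therefore
\[
C(n)\le\frac{24}{1-\lambda}\cdot\frac n\nu\sum_{i=0}^{r-1}2^i\brac{\frac1{k_i}+\frac{\Delta}{2m}}
\le\frac{24}{1-\lambda}\cdot\frac n\nu\brac{4+\frac{\Delta}{m}\log_2(4m)} .
\]
As $m\le n^2$, this is~\eqref{fine}. Finally, \eqref{moments} gives
\[
\frac n\nu\cdot\frac{\Delta}{2m}\,\log n\le\sqrt{\frac n\nu}\,\log n\le\frac n\nu+\log^2n ,
\]
and~\eqref{new} follows. The voting time equals $C(n)$ by Section~\ref{multi}.
\proofend

\end{document}
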